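# Bulk universality of sparse random matrices from one Lyapunov function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Huang, Landon and Yau that sparse random matrices, including Erdős–Rényi matrices with $pN\ge N^{\varepsilon}$, have the same fixed-label gap statistics and averaged correlation functions as the GOE. The only random matrix results we import are the local semicircle law, with an arbitrary power saving, and Dyson's equation for the eigenvalues. The relaxation theory of Dyson Brownian motion is replaced by an Itô computation showing that a Poisson-weighted variance of the difference of two coupled solutions decays.

## 1. Introduction

### The theorem

Fix $\alpha>0$ and let $\mathbf e=N^{-1/2}(1,\dots,1)^T$. A *sparse matrix* is a real symmetric matrix $H=H^\circ+f\mathbf e\mathbf e^T$, where $0\le f\le N^{1/2}$ is deterministic and the entries $h_{kl}$, $k\le l$, of $H^\circ$ are independent and satisfy
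$$
\mathbb Eh_{kl}=0,\qquad \mathbb Eh_{kl}^2=\frac1N,\qquad \mathbb E|h_{kl}|^d\le \frac{C^d}{Nq^{d-2}}\quad\big(2\le d\le(\log N)^{10\log\log N}\big)
$$
for some $N^\alpha\le q\le N^{1/2}$. The GOE has entry variances $(1+\delta_{kl})/N$. We write $\lambda_1\le\dots\le\lambda_N$ for the eigenvalues and $\rho^{(n)}$ for the $n$-point marginal of their symmetrized law, read as a measure if it has no density. Let $\rho_{sc}$ be the semicircle density, and define $\gamma_i$ by $\int_{-\infty}^{\gamma_i}\rho_{sc}=i/N$.

**Theorem 1** ([HLY, Theorem 2.2]). *Let $H$ be a sparse matrix, $n\ge1$ and $\varphi\in C_c^\infty(\mathbb R^n)$.*

*(i) For $\kappa>0$, uniformly in $\kappa N\le i\le(1-\kappa)N$,*
$$
\big(\mathbb E^{H}-\mathbb E^{\rm GOE}\big)\,\varphi\big(N\rho_{sc}(\gamma_i)(\lambda_i-\lambda_{i+1}),\dots,N\rho_{sc}(\gamma_i)(\lambda_i-\lambda_{i+n})\big)\to0 .
$$

*(ii) For $E_0\in(-2,2)$, $\rho_0=\rho_{sc}(E_0)$, $\delta>0$ and any $b\ge N^{-1+\delta}$,*
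$$
\int_{E_0-b}^{E_0+b}\frac{dE}{2b}\int_{\mathbb R^n}\frac{\varphi(a)}{\rho_0^{\,n}}\big(\rho^{(n)}_H-\rho^{(n)}_{\rm GOE}\big)\Big(E+\frac{a_1}{N\rho_0},\dots,E+\frac{a_n}{N\rho_0}\Big)\,da\to0 .
$$

Our proof also gives the extension to "stable" matrices with unequal variances [HLY, Theorem 2.8]; see Section 3.

### Previous results

Erdős, Knowles, Yau and Yin proved the local law [EKYY1], and proved (ii) for $q\gg N^{1/3}$ [EKYY2]. The proof of Theorem 1 in [HLY] imports rigidity, level repulsion and gap universality for Dyson Brownian motion (DBM) from Landon and Yau [LY]. That work rests in turn on the parabolic Hölder regularity theory of Erdős and Yau [EY]. See also [ES].

Later work offers other routes.

- Landon, Sosoe and Yau [LSY] proved fixed-energy universality of DBM by homogenization.
- For generalized Wigner matrices, Bourgade [B] replaced Hölder regularity by a maximum principle. His argument uses an interpolating family of DBMs, a finite-speed estimate and optimal global rigidity. Sparse matrices lack this rigidity.
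- Landon, Lopatto and Marcinek [LLM] removed level repulsion from the comparison step for Wigner matrices.
- Bourgade and Huang [BH] characterized the limiting point process by its loop equations, by classifying the solutions of a Calogero–Moser–Sutherland system. This gives convergence at a fixed energy. To pass from loop equations to a fixed label for regular graphs, He, Huang and Wang [HHW] again use [EY].
- Henheik and Knowles [HK] proved fixed-energy convergence for Erdős–Rényi graphs down to $pN\ge(\log N)^{2+\varepsilon}$.

We do not treat fixed energies or polylogarithmic degrees.

### What is new

The new ingredient is Proposition 2, which proves relaxation of individual gaps from a single Lyapunov function. The difference of two coupled DBMs solves a parabolic equation, and their *midpoint* solves the adjoint equation up to noise. So the Poisson kernel evaluated at the midpoint nearly solves the adjoint equation. By the identity (5) below, the singular part of the error is a small multiple of the dissipation, and small gaps never have to be estimated.

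This gives a complete proof of Theorem 1 from the two inputs stated below. It uses no earlier universality theorem, level repulsion, Hölder regularity, heat-kernel or finite-speed estimate, interpolation between DBMs, free convolution, or formula for GOE statistics.

The other ideas are known, and we prove the versions we need. The coupling is from [BEYY]. Testing the difference against a resolvent along characteristics is from [B], where the observable is linear. Lemma 4 uses the random characteristics of [SW]; see also [HL]. Section 6 combines the continuity argument of [BY] with a variant of the smoothed eigenvalues of [LLM].

### Notation and inputs

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$.

We use microscopic units. The *points* of a symmetric matrix $X$ are $x_j=N\lambda_j(X)$. For $\zeta=\xi+\mathrm i\eta$ with $\eta>0$, put
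$$
s(\zeta)=\sum_j\frac1{x_j-\zeta},\qquad \mathcal N(\zeta)=-\frac1\pi\operatorname{Im}\sum_j\log(x_j-\zeta),\qquad \mathcal N(\xi)=\#\{j:x_j\le\xi\}.
$$
The $j$-th term of $\mathcal N(\zeta)$ lies in $(0,1)$ and differs from $\mathbf 1_{x_j\le\xi}$ by at most $\eta/(\pi|x_j-\xi|)$. Also $\sum_j|x_j-\zeta|^{-2}=\operatorname{Im}s/\eta$, so $[\xi-\eta,\xi+\eta]$ contains at most $2\eta\operatorname{Im}s(\zeta)$ points.

The Stieltjes transform $m_{sc}$ of $\rho_{sc}$ is bounded by $1$ and $\frac12$-Hölder on the closed upper half-plane. For $|E|\le2$ we have $m_{sc}(E)=-E/2+\mathrm i\pi\rho_{sc}(E)$.

**Local law** ([EKYY1, Theorem 2.9 and Lemma 4.3]; for the GOE, [EYY, Theorems 2.1 and 2.2]). Let $X$ be a GOE matrix or a sparse matrix, with $f\le2N^{1/2}$ allowed. For each $\nu>0$ there is $c>0$ such that w.o.p. $\|X-\mathbb EX\|\le5/2$ and
$$
\max_{k,l}\big|(X-\zeta/N)^{-1}_{kl}-\delta_{kl}m_{sc}(\zeta/N)\big|\le N^{-c}\qquad\text{for all }|\xi|\le5N,\ N^\nu\le\eta\le3N .
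$$
This is uniform over sparse matrices with given $\alpha$ and $C$.

**Dyson's theorem** ([AGZ, Theorem 4.3.2 and Lemma 4.3.3]). Let $W_t$ be a symmetric matrix Brownian motion with entry variances $(1+\delta_{kl})t$, and let $A$ be an independent symmetric matrix. The points of $A+W_t/N$ are distinct for all $t>0$ and solve
$$
dx_i=\sqrt2\,dB_i+\sum_{j\ne i}\frac{dt}{x_i-x_j},\tag{1}
$$
where the $B_i$ are independent standard Brownian motions. From distinct initial points, (1) has a unique strong solution.

## 2. The contraction estimate

In this section constants are absolute. Let $L$ be sufficiently large, and let
$$
1/L\le\rho\le1,\qquad T\ge L^2,\qquad K=\lceil T^{12}\rceil,\qquad J=\{-K,\dots,K\}.
$$
All indices range over $J$. Let $\tau\le T$ be a stopping time. We call a process $x_{-K}(t)<\dots<x_K(t)$ a *window* if, on $\{\tau>0\}$ and for $t\le\tau$,
$$
dx_i=\sqrt2\,dB_i+\Big(\sum_{j\ne i}\frac1{x_i-x_j}+F_t(x_i)\Big)dt,
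$$
where the force $F_t(\xi)$ is adapted, jointly continuous and decreasing in $\xi\in[x_{-K},x_K]$, and
$$
|x_i-i/\rho|\le L\quad(i\in J),\qquad\quad |F_t(\xi)|\le T^{-2}\quad(|\xi|\le T^9).\tag{2}
$$
In the application, $F_t$ comes from the points outside $J$.

If $|z_j-j/\rho|\le L$ for all $j$, and $\eta\ge L$, then comparison with the integral of $\rho/(\xi-\mathrm i\eta)$ over $|\xi|\le(K+\frac12)/\rho$ gives
$$
\sum_{j\in J}\frac1{z_j-\mathrm i\eta}=\mathrm i\pi\rho+O\Big(\frac{\rho L}{\eta}+\frac{\rho\eta}K\Big).\tag{3}
$$

**Proposition 2.** *Let $x,y$ be windows driven by the same Brownian motions, with forces $F,\tilde F$. Put $u=x-y$. Then for $L\le R\le K$,*
$$
\mathbb E\Big[\max_{|i|\le R}\big(u_i(T)-u_0(T)\big)^2;\ \tau=T\Big]\le CR^7\,T^{-1/4}.
$$

*Proof.* We work on $\{\tau>0\}$, up to time $\tau$.

**Step 1: difference and midpoint.** Put $z=(x+y)/2$, $F_i=F_t(x_i)$ and $\tilde F_i=\tilde F_t(y_i)$. Define
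$$
c_{ij}=\frac1{(x_i-x_j)(y_i-y_j)}>0\quad(i\ne j),\qquad c_{ii}=0,\qquad(\mathcal Lg)_i=\sum_jc_{ij}(g_j-g_i),
$$
$$
\Gamma_{ij}=c_{ij}(u_i-u_j)^2,\qquad\Gamma_i=\sum_j\Gamma_{ij}.
$$
The operator $\mathcal L$ is symmetric. Subtracting and adding the two equations gives
$$
du_i=\big((\mathcal Lu)_i+F_i-\tilde F_i\big)dt,\qquad dz_i=\sqrt2\,dB_i+\big(-(\mathcal Lz)_i+\tfrac12(F_i+\tilde F_i)\big)dt.\tag{4}
$$
Since $(z_i-z_j)^2=(x_i-x_j)(y_i-y_j)+\frac14(u_i-u_j)^2$, we have
$$
c_{ij}(z_i-z_j)^2=1+\tfrac14\Gamma_{ij}\qquad(i\neq j).\tag{5}
$$

**Step 2: the weights.** Let
$$
\eta=\eta_t=L^2+\pi\rho(T-t),\qquad p_i=\frac1{z_i-\mathrm i\eta},\qquad w_i=\operatorname{Im}p_i=\frac{\eta}{z_i^2+\eta^2},\qquad Z=\sum_iw_i.
$$
We have $L^2\le\eta\le5T$. So (3) gives $\sum_jp_j=\mathrm i\pi\rho+O(\rho/L)$, and hence $Z=\pi\rho+O(\rho/L)$.

Apply Itô's formula, using (4), (5) and the identity $p_j-p_i+p_i^2(z_j-z_i)=(z_j-z_i)^2p_i^2p_j$:
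$$
dp_i+(\mathcal Lp)_i\,dt=-\sqrt2\,p_i^2\,dB_i+p_i^2\Big[\sum_jp_j-\mathrm i\pi\rho+p_i+\frac14\sum_j\Gamma_{ij}p_j-\frac{F_i+\tilde F_i}2\Big]dt .
$$
Here $|p_i|^2=w_i/\eta$ and $|p_j|\le1/\eta\le\rho/L$. Thus the drift of $w_i$ is $-(\mathcal Lw)_i+D_i$, where
$$
|D_i|\le\frac{w_i}\eta\Big(\frac{C\rho}L+\frac{\Gamma_i}{4\eta}+|F_i|+|\tilde F_i|\Big).\tag{6}
$$

**Step 3: the Lyapunov function.** Let
$$
V=\frac12\sum_{i,j}w_iw_j(u_i-u_j)^2 .
$$
The process $u$ has finite variation, and $w_i,w_j$ have zero covariation for $i\ne j$. Hence
$$
dV=\sum_jw_j\sum_i\big[(u_i-u_j)^2\,dw_i+2w_i(u_i-u_j)\,du_i\big].
$$
Fix $j$ and put $g_i=u_i-u_j$. Then $2g_i(\mathcal Lu)_i=(\mathcal L(g^2))_i-\Gamma_i$. By symmetry, $\sum_iw_i(\mathcal L(g^2))_i$ cancels $-\sum_ig_i^2(\mathcal Lw)_i$. So the drift of $V$ is
$$
-Z\sum_iw_i\Gamma_i+\sum_{i,j}w_j\big[(u_i-u_j)^2D_i+2w_i(u_i-u_j)(F_i-\tilde F_i)\big].
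$$
By (6) and $|u_i-u_j|\le4L$, this is at most
$$
-\Big(1-\frac4{L^2}\Big)Z\sum_iw_i\Gamma_i+\frac{C\rho}{L\eta}V+CL\,\mathcal F,\qquad\text{where }\ \mathcal F=\sum_iw_i\big(|F_i|+|\tilde F_i|\big).
$$
Next,
$$
w_i+w_j=w_iw_j\,\frac{z_i^2+z_j^2+2\eta^2}{\eta}\ge w_iw_j\,\frac{(z_i-z_j)^2}{2\eta}.
$$
Since $c_{ij}(z_i-z_j)^2\ge1$ for $i\ne j$ by (5), we obtain the Poincaré inequality
$$
\sum_iw_i\Gamma_i=\frac12\sum_{i,j}(w_i+w_j)\Gamma_{ij}\ge\frac V{2\eta}.
$$
For large $L$, the drift of $V$ is therefore at most $-\frac{\pi\rho}{4\eta}V+CL\mathcal F$. Since $\dot\eta=-\pi\rho$,
$$
\text{the drift of }\ \eta^{-1/4}V\ \text{ is at most }\ CL\,\mathcal F.\tag{7}
$$

**Step 4: the force.** Let $P=\sum_ix_i\big(F_t(0)-F_i\big)$. Every term is nonnegative because $F_t$ is decreasing. By Itô's formula, the drift of $\sum_ix_i^2$ is
$$
|J|(|J|+1)+2F_t(0)\sum_ix_i-2P .
$$
By (2), $|\sum_ix_i|\le CKL$, and $\sum_ix_i^2$ changes by at most $CK^2L^2$. All martingale integrands in this proof are bounded up to $\tau$. Hence
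$$
\mathbb E\int_0^\tau P\,dt\le CK^2T\le CT^{25}.
$$
If $|x_i|\le T^9$, then $|F_i|\le T^{-2}$. Otherwise $w_i\le CT/x_i^2\le CT^{-26}|x_i|$ and $|F_i|\le T^{-2}+|F_t(0)-F_i|$. Thus $\sum_iw_i|F_i|\le CT^{-2}+CT^{-26}P$. The same argument applies to $y$, so
$$
\mathbb E\int_0^\tau\mathcal F\,dt\le C/T.
$$

**Step 5: conclusion.** Initially $V\le C\rho^2L^2$ and $\eta\ge\rho T$. At time $T$ we have $\eta=L^2$. So (7) and Step 4 give $\mathbb E[V_T;\tau=T]\le CL^3T^{-1/4}$. At time $T$, $1/w_i\le CR^2$ for $|i|\le R$, and therefore $(u_i-u_0)^2\le V/(w_iw_0)\le CR^4V$. ∎

## 3. What we use about the matrix

Let $v_{kl}=\operatorname{Var}H_{kl}$. Starting from $H_0=H$, run the Ornstein–Uhlenbeck flow
$$
d(H_t)_{kl}=\frac{d\beta_{kl}}N-\frac{(H_t)_{kl}-\mathbb EH_{kl}}{2N^2v_{kl}}\,dt\qquad(k\le l),
$$
with independent standard Brownian motions $\beta_{kl}$. It preserves means and variances, and it is the flow of [HLY] at time $t/N$. For $\theta\in[0,1]$, let $H_t^{kl,\theta}$ be $H_t$ with the centred part of its $(k,l)$ and $(l,k)$ entries multiplied by $\theta$.

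For a symmetric matrix $X$ with orthonormal eigenvectors $\psi_j$, set
$$
M(X)=\max_{i<N}\,\max_k\sum_j\frac{N\psi_j(k)^2}{1+|x_j-x_i|}.
$$
Averaging over $k$ gives $\sum_j(1+|x_j-x_i|)^{-1}\le M$ for $i<N$. In particular $M\ge1$, and every unit interval contains at most $2M$ points.

We prove Theorem 1 for every $H$ that has the following properties for some $0<\sigma<\min(\alpha,1/10)$, where $t_*=N^\sigma$.

- **(P1)** The entries are independent up to symmetry, $v_{kl}\asymp1/N$, and $\mathbb E|H_{kl}-\mathbb EH_{kl}|^3\le CN^{-1-\alpha}$.
- **(P2)** For each $\nu>0$, $M(H_t^{kl,\theta})\le N^\nu$ w.o.p. The probability bound is uniform in $t\le t_*$ and in $k,l,\theta$.
- **(P3)** $H_{t_*}$ has the law of $A+W_S/N$, where $S\asymp t_*$ and $A$ is independent of $W$ and *flat*. This means that for some $\epsilon>0$ the points of $A$ satisfy, w.o.p.,
$$
|s(\zeta)-m_{sc}(\zeta/N)|\le N^{-\epsilon}\qquad\text{for all }|\xi|\le4N,\ S^{2/3}\le\eta\le2N.
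$$

For the stable matrices of [HLY, Definition 2.4], (P1) and (P3) are part of the definition. That definition also assumes that, w.o.p., $H_t^{kl,\theta}$ has $\|\psi_j\|_\infty^2\le CN^{\nu-1}$ and at most $C|I|$ points in each interval of length $|I|\ge N^\nu$. This gives $M\le CN^{2\nu}$, and hence (P2).

**Lemma 3.** *Sparse matrices satisfy (P1)–(P3). The GOE has the form in (P3), and satisfies $M\le N^\nu$ w.o.p. for each $\nu>0$.*

*Proof.* The moment conditions weaken as $q$ decreases, so we may assume $q=N^\alpha$ and $\alpha\le1/4$. Take $\sigma=\alpha/3$. Property (P1) is immediate. Centred Gaussians of variance at most $1/N$ now obey the higher moment bounds, so $H_t$ is sparse, uniformly in $t$.

For (P2), let $X=H_t^{kl,\theta}$. By Markov's inequality, the at most two nonzero entries of $X-H_t$ are w.o.p. bounded by $N^{-\alpha/2}$. The norm bound and rank-one interlacing then give $|\lambda_i(X)|\le3$ for $i<N$.

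For $|\xi|\le5N$ and $\eta=N^\nu$, let $g$ be the largest modulus of an entry of $(X-\zeta/N)^{-1}$. The resolvent identity and the local law for $H_t$ give $g\le2+4N^{-\alpha/2}g$, so $g\le3$. The measure $\sum_jN\psi_j(k)^2\delta_{x_j}$ has total mass $N$ and Stieltjes transform $(X-\zeta/N)^{-1}_{kk}$. It therefore gives mass at most $6N^\nu$ to each interval of length $N^\nu$ in $[-5N,5N]$. Summing over such intervals gives $M(X)\le CN^\nu$. The same argument applies to the GOE.

For (P3), define $S$ by $e^{-t_*/N}=1-2S/N$. Comparing Gaussian variances, we may take
$$
A=f\mathbf e\mathbf e^T+\sqrt{1-2S/N}\,H^\circ+Y,
$$
where $Y$ is symmetric with zero diagonal and independent centred Gaussian entries of variance $S/N^2$ above it. Let $Y'$ be an independent diagonal matrix with such entries. Then $(1-S/N)^{-1/2}(A+Y')$ is sparse, so $A+Y'$ is flat by the local law and the Hölder continuity of $m_{sc}$.

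Removing $Y'$ moves each point by at most $N\|Y'\|\le\sqrt S\log N$, w.o.p. For $\eta\ge S^{2/3}$ this changes $s$ by at most $C\sqrt S\log N\cdot\operatorname{Im}s/\eta\le CS^{-1/6}\log N$. So $A$ is flat.

For the GOE, take $A$ to be $\sqrt{1-S/N}$ times a GOE matrix. ∎

**Parameters.** Fix $\epsilon\le\sigma$ that works in (P3) for both $H$ and the GOE. Put
$$
T=N^{\epsilon/40},\qquad Q=T^{13},\qquad\ell=N^\omega,\qquad L=\ell^5,
$$
and define $K$ and $J$ as in Section 2. The exponent $\omega>0$ is chosen last, small in terms of $n,\delta,\epsilon$ and $\alpha-\sigma$. Thus each fixed power of $\ell$ that occurs below is negligible compared with $T^{1/8}$, $N^\delta$ and $N^{\alpha-\sigma}$.

## 4. A flat matrix produces windows

Let $x(t)$ be the points of $A+W_t/N$, with $A$ flat. In this section $p_j=(x_j-\zeta)^{-1}$. Itô's formula and symmetrization of the double sum coming from (1) give
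$$
d\sum_j\log(x_j-\zeta)=\sqrt2\sum_jp_j\,dB_j-\tfrac12(s^2+s')\,dt,\tag{8}
$$
$$
ds=-\sqrt2\sum_jp_j^2\,dB_j+\Big(ss'+\sum_jp_j^3\Big)dt.\tag{9}
$$

**Lemma 4.** *W.o.p. the following holds for all $t\in[S/2,S]$. We have*
$$
|s_t(\zeta)-m_{sc}(\zeta/N)|\le2N^{-\epsilon}+\ell/\eta\tag{10}
$$
*whenever $|\xi|\le3N$ and $S^{2/3}\le\eta\le N$, and also whenever $\rho_{sc}(\xi/N)\ge1/(2\ell)$ and $\ell^3\le\eta\le N$. Moreover,*
$$
\sup_\xi\Big|\frac{\mathcal N_t(\xi)}N-\int_{-\infty}^{\xi/N}\rho_{sc}\Big|\le CN^{-\epsilon}.\tag{11}
$$

*Proof.* A *characteristic* is a solution $\zeta_r=\xi_r+\mathrm i\eta_r$ of $\dot\zeta_r=-s_r(\zeta_r)$. Along it, $\sum_j|p_j|^2=-\dot\eta_r/\eta_r$. We claim that w.o.p. every characteristic with $|\xi_0|\le4N$ and $1\le\eta_0\le2N$ satisfies
$$
|s_r(\zeta_r)-s_0(\zeta_0)|\le\ell/\eta_r\qquad\text{as long as }\eta_r\ge1,\ r\le S.\tag{12}
$$

First fix $\zeta_0$. Along the characteristic, the term $ss'$ in (9) cancels. The remaining drift integrates to at most $\int(-\dot\eta)\eta^{-2}\le1/\eta_r$. The martingale has quadratic variation at most $2\int(-\dot\eta)\eta^{-3}\le\eta_r^{-2}$. Stop it when $\eta_r$ reaches each dyadic height, and apply the Gaussian tail bound for continuous martingales. This gives (12) w.o.p., with $\ell/2$ in place of $\ell$ and down to height $1/2$. Take a union bound over an $N^{-4}$-net of starting points.

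For two characteristics $\zeta,\tilde\zeta$, Cauchy–Schwarz gives
$$
|s(\zeta)-s(\tilde\zeta)|\le-\tfrac12|\zeta-\tilde\zeta|\,\frac d{dr}\log(\eta\tilde\eta).
$$
So above height $1/2$ their distance grows by a factor of at most $4N$. In that region $|s'|\le4N$. This extends (12) from the net to all starting points.

Now let $(t,\zeta)$ be as in the lemma, and follow the characteristic backwards from $\zeta_t=\zeta$. It moves upwards, so it exists on $[0,t]$ and depends continuously on $\zeta$. The bound $|s|\le N$ gives $\eta_0\le N^2$. By Cauchy–Schwarz,
$$
|\zeta_0-\zeta|\le\int_0^t|s_r(\zeta_r)|\,dr\le\big(tN\log(\eta_0/\eta)\big)^{1/2}\le N^{2/3}.
$$
If $\eta_0\ge S^{2/3}$, then flatness, (12) and Hölder continuity give
$$
|s_r(\zeta_r)-m_{sc}(\zeta/N)|\le2N^{-\epsilon}+\ell/\eta\qquad(0\le r\le t),
$$
which contains (10). This settles the case $\eta\ge S^{2/3}$.

Suppose that $\rho_{sc}(\xi/N)\ge1/(2\ell)$ and $\ell^3\le\eta\le S^{2/3}$. If $\eta_0\ge S^{2/3}$, the last display gives $\operatorname{Im}s_r(\zeta_r)\ge1/\ell$, and so $\eta_0\ge t/\ell\ge2S^{2/3}$. By continuity, $\eta_0$ cannot fall below $S^{2/3}$ as $\eta$ decreases from $S^{2/3}$ to $\ell^3$. This proves (10).

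For (11), convolve both $\rho_{sc}$ and the empirical law of the $x_j/N$ with the Cauchy law of width $N^{-1/2}$. By (10) at $\eta=\sqrt N$, the resulting densities differ by $O(N^{-\epsilon})$ on $[-3,3]$. The first has mass $O(N^{-1/2})$ outside this interval, so the two laws are within $O(N^{-\epsilon})$ in total variation. The Cauchy variable exceeds $N^{-1/4}$ in modulus with probability $O(N^{-1/4})$, and $\rho_{sc}$ is bounded. This gives (11). ∎

**Lemma 5.** *Let $E$ be deterministic with $\rho:=\rho_{sc}(E)\ge1/\ell$, and let $t_0=S-T$. Let $\xi_*$ be a function of $x(t_0)$ with $|\xi_*-NE|\le N/Q^2$ w.o.p. Put*
$$
j_*=\mathcal N_{t_0}(\xi_*),\qquad\hat x_j(t)=x_{j_*+j}(t_0+t)-\xi_*-\frac{Et}2,\qquad F_t(\xi)=-\frac E2+\sum_{j\notin J}\frac1{\xi-\hat x_j(t)}.
$$
*Then w.o.p. the labels $j_*+j$, $j\in J$, exist, and $\hat x$ and $F$ satisfy (2) with strict inequalities for all $t\le T$.*

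By (1), $(\hat x_j)_{j\in J}$ solves the window equation with this force, which is decreasing on $[\hat x_{-K},\hat x_K]$.

*Proof.* Let $m=m_{sc}(E)=-E/2+\mathrm i\pi\rho$. Consider times in $[t_0,S]$ and $|\xi-\xi_*|\le Q$. By (10) and Hölder continuity,
$$
|s(\zeta)-m|\le C\ell/\eta\quad(\ell^3\le\eta\le Q),\qquad\quad|s(\zeta)|\le C\quad(\ell^3\le\eta\le N).\tag{13}
$$

*Positions.* By the second bound, at most $C\eta$ points lie within distance $\eta$ of $\xi$, for every $\eta\ge\ell^3$. A dyadic sum gives $\mathcal N(\xi)=\mathcal N(\xi+\mathrm i\ell^3)+O(\ell^3\log N)$.

The gradient of $\mathcal N(\zeta)-\pi^{-1}\operatorname{Im}(m\zeta)$ has modulus $|s-m|/\pi$. Integrate it from $\xi+\mathrm i\ell^3$ up to $\xi+\mathrm iQ$, and then across to $\zeta_*=\xi_*+\mathrm iQ$. The first bound in (13) gives
$$
\mathcal N(\xi)=\mathcal N(\zeta_*)+\frac{EQ}{2\pi}+\rho(\xi-\xi_*)+O(\ell^3\log N).
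$$
At $\zeta_*$ we have $\sum_j|p_j|^2\le C/Q$. So by (8), $\mathcal N(\zeta_*)$ has drift
$$
\frac{\operatorname{Im}(m^2)}{2\pi}+O(\ell/Q)=-\frac{\rho E}2+O(\ell/Q).
$$
Its martingale part on $[t_0,S]$ has quadratic variation $O(T/Q)$, and so is at most $\ell$ w.o.p. Therefore
$$
\mathcal N_{t_0+t}(\xi)=j_*+\rho\big(\xi-\xi_*-Et/2\big)+O(\ell^3\log N).
$$
Take $\xi=\xi_*+Et/2+j/\rho\pm L/2$, which is allowed because $K/\rho\ll Q$. Since $\rho L\ge\ell^4$, the labels exist and $|\hat x_j-j/\rho|\le L/2$ for $j\in J$.

*Force.* For complex $\zeta$,
$$
F_t(\zeta)=-\frac E2-s_{t_0+t}\Big(\zeta+\xi_*+\frac{Et}2\Big)+\sum_{j\in J}\frac1{\hat x_j-\zeta}.
$$
By (3) and (13), $F_t(\mathrm iT^6)=O(LT^{-6})$. Since $\rho\le1/\pi$, the points outside $J$ satisfy $|\hat x_j|\ge K$. So for $|\zeta|\le T^9$, using (13) at height $K$,
$$
|F_t'(\zeta)|\le C\sum_j\frac1{\hat x_j^2+K^2}\le\frac CK .
$$
Hence $|F_t(\xi)|\le CT^{-3}<T^{-2}$ for $|\xi|\le T^9$. ∎

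## 5. Universality at time $t_*$

For (i), we use the observable
$$
\Phi(x)=\varphi\big(\rho_{sc}(\gamma_i)(x_i-x_{i+1}),\dots,\rho_{sc}(\gamma_i)(x_i-x_{i+n})\big).
$$
For (ii), we use $\Phi=\Phi_I$ with $I=[N(E_0-b),N(E_0+b)]$, where
$$
\Phi_I(x)=\frac1{|I|}\int_I\ \sum_{\substack{i_1,\dots,i_n<N\\ \text{distinct}}}\varphi\big(\rho_0(x_{i_1}-\xi),\dots,\rho_0(x_{i_n}-\xi)\big)\,d\xi .
$$
If the label $N$ were allowed, $\mathbb E\Phi_I$ would be the corresponding integral in (ii) times $N!/(N^n(N-n)!)$, a factor that tends to $1$. Omitting this label changes $\Phi_I$ by at most $CM^{n-1}/|I|$. The expectation of this error tends to zero for both $H$ and the GOE.

So it suffices to prove $\mathbb E\Phi(H)-\mathbb E\Phi(\mathrm{GOE})\to0$, where $\Phi(X)$ means $\Phi$ evaluated at the points of $X$.

If every unit interval contains at most $\Lambda$ coordinates of $x$, then compact support of $\varphi$ gives
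$$
|\Phi(x)|+\sum_{d=1}^3\ \sum_{j_1,\dots,j_d}|\partial_{j_1}\cdots\partial_{j_d}\Phi(x)|\le C\Lambda^n.\tag{14}
$$
The same bound holds for the integrand of $\Phi_I$. In particular $|\Phi|\le CN^n$ always, so we may ignore the complement of any event that holds w.o.p.

**Proposition 6.** $\mathbb E\Phi(H_{t_*})-\mathbb E\Phi(\mathrm{GOE})\to0$.

*Proof.* By (P3) and Lemma 3, the two spectra are distributed as $x(S)$ and $y(S)$, where $x$ and $y$ solve (1) from flat initial matrices.

Given $E$ and centres $\xi_*,\xi_*'$ as in Lemma 5, we couple the processes as follows. Run them independently until $t_0$, which determines the offsets $j_*,j_*'$. Afterwards drive both $x_{j_*+j}$ and $y_{j_*'+j}$ by $B_j$, where $(B_j)_{j\in\mathbb Z}$ are new independent Brownian motions. Each process keeps its law.

Let $\tau$ be the first time at which the conclusion of Lemma 5 fails for $\hat x$ or $\hat y$, or $T$ if there is none. Then $\hat x$ and $\hat y$ are windows, and $\tau=T$ w.o.p. Put $u=\hat x(T)-\hat y(T)$. Proposition 2 gives
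$$
\mathbb E\Big[\max_{|j|\le R}|u_j-u_0|;\ \tau=T\Big]\le CR^4T^{-1/8},\qquad\text{where }R:=L^{n+2}.\tag{15}
$$

*Gaps.* Take $E=\gamma_i$, $\xi_*=x_i(t_0)$ and $\xi_*'=y_i(t_0)$. These centres are admissible by (11), and $j_*=j_*'=i$. Since
$$
|\Phi(x(S))-\Phi(y(S))|\le C\max_{1\le j\le n}|u_j-u_0|,
$$
the claim follows from (15).

*Correlation functions.* Since $|I|\ge2N^\delta\ge R$, we can split $I$ into intervals of equal length in $[R,2R]$. Then $\Phi_I$ is the average of $\Phi_{I'}$ over these pieces $I'$.

Suppose that $I'$ has centre $NE$ with $\rho_{sc}(E)\ge1/\ell$. Use the coupling with $\xi_*=\xi_*'=NE-ET/2$, so that $\hat x_j(T)=x_{j_*+j}(S)-NE$, and likewise for $y$. On $\{\tau=T\}$ only the labels $|j|\le R$ contribute, and we discard the others.

Pass from $\hat y$ to $\hat y+u_0$ by translation, and then linearly to $\hat x$. All these configurations lie within $3L$ of $(j/\rho)_j$, so (14) holds with $\Lambda=CL$. The translation amounts to shifting $I'$ by $|u_0|\le2L$. Hence
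$$
|\Phi_{I'}(x(S))-\Phi_{I'}(y(S))|\le CL^n\Big(\frac LR+\max_{|j|\le R}|u_j-u_0|\Big).
$$
By (15), the difference of the expectations tends to zero, uniformly over such pieces.

Other pieces exist only if $|I|\ge cN$, because $E_0$ is fixed in $(-2,2)$. They involve only points with $|x_j|\ge(2-C\ell^{-2})N$. By (11) there are w.o.p. at most $CN\ell^{-3}$ such points. Each of them, in the role of $x_{i_1}$, contributes at most $CM^{n-1}/|I|\le C\ell/N$ to $\Phi_I$, w.o.p. So these pieces contribute $O(\ell^{-2})$ for both ensembles. ∎

## 6. Removing the Gaussian component

Fix $\eta=\ell^{-n-2}$. For any symmetric matrix $X$, the map $\xi\mapsto\mathcal N(\xi+\mathrm i\eta)$ has positive derivative and range $(0,N)$. Hence the equation
$$
\mathcal N(\tilde x_i+\mathrm i\eta)=i-\tfrac12
$$
defines a smooth function $\tilde x_i$ of $X$. Write $\partial_{kl}$ for the derivative in the entry $X_{kl}=X_{lk}$.

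**Lemma 7.** *Put $\Lambda=\ell$ if $M(X)\le\ell$, and $\Lambda=N$ otherwise. For $i<N$ and $1\le d\le3$,*
$$
|\tilde x_i-x_i|\le\Lambda\eta,\qquad|\partial_{kl}^d\tilde x_i|\le C(\Lambda/\eta)^C,
$$
*with an absolute constant $C$.*

*Proof.* In both cases $\sum_j\eta/(\Lambda\eta+|x_j-x_i|)\le1$. This is trivial for $\Lambda=N$. For $\Lambda=\ell$, the sum is at most $M/\ell$ because $\ell\eta\le1$. Keeping only the terms $j\le i$ of $\mathcal N$, we get
$$
\mathcal N(x_i+\Lambda\eta+\mathrm i\eta)\ge i-1/\pi.
$$
Similarly $\mathcal N(x_i-\Lambda\eta+\mathrm i\eta)\le i-1+1/\pi$. This proves the first bound.

Let $\zeta=\tilde x_i+\mathrm i\eta$, $G=(NX-\zeta)^{-1}$ and $U=\partial_{kl}X$. If $\Lambda=\ell$, the first bound gives $1+|x_j-x_i|\le3|x_j-\zeta|/\eta$. By the spectral theorem and Cauchy–Schwarz, $\operatorname{Tr}G^d$ and all entries of $NG^d$ are then at most $3\Lambda\eta^{-d}$ in modulus. For $\Lambda=N$ this is trivial.

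The partial derivatives in $\xi$ and $X_{kl}$ satisfy
$$
\pi\partial_\xi\mathcal N=\operatorname{Im}\operatorname{Tr}G,\qquad\pi\partial_{kl}\mathcal N=-N\operatorname{Im}\operatorname{Tr}(GU),\qquad\partial_\xi G=G^2,\qquad\partial_{kl}G=-NGUG.
$$
Since $U$ has at most two nonzero entries, all partial derivatives of $\mathcal N$ of orders one to three are $O((\Lambda/\eta)^3)$. Finally,
$$
\pi\partial_\xi\mathcal N\ge\frac{\eta}{|x_i-\zeta|^2}\ge\frac1{2\Lambda^2}.
$$
Differentiating the defining equation up to three times gives the second bound. ∎

**Proposition 8.** $\mathbb E\Phi(H_{t_*})-\mathbb E\Phi(H)\to0$.

*Proof.* Let $\Psi(X)=\Phi(\tilde x(X))$. By Lemma 7 and (14), there is $C_1$, depending only on $n$, with the following properties.

- If $M(X)\le\ell$, then $|\Psi(X)-\Phi(X)|\le C\ell^{n+1}\eta=C/\ell$ and $|\partial_{kl}^3\Psi(X)|\le C\ell^{C_1}$.
- For every $X$ and $0\le d\le3$, $|\partial_{kl}^d\Psi(X)|\le CN^{C_1}$.

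By (P2), it therefore suffices to prove the proposition for $\Psi$.

Fix $t\le t_*$ and $k\le l$. Let $h$ be the centred $(k,l)$ entry of $H_t$, and let $v=v_{kl}$. Write $\partial_{kl}\Psi(H_t)=g(h)$, where the function $g$ depends only on the other entries. By Itô's formula, this entry contributes
$$
\frac1{2N^2v}\,\mathbb E\big[vg'(h)-hg(h)\big]
$$
to $\frac d{dt}\mathbb E\Psi(H_t)$. Since $h$ is independent of $g$ and has mean $0$ and variance $v$, the expectation equals $\mathbb E\mathcal R$, where
$$
\mathcal R=v\big(g'(h)-g'(0)\big)-h\big(g(h)-g(0)-hg'(0)\big).
$$
We have the two bounds
$$
|\mathcal R|\le\big(v|h|+|h|^3\big)\int_0^1\big|\partial_{kl}^3\Psi(H_t^{kl,\theta})\big|\,d\theta,\qquad\quad|\mathcal R|\le CN^{C_1}(1+h^2).
$$
The variable $h$ is a multiple, at most $1$, of the initial centred entry, plus a centred Gaussian of variance at most $v$. So $v\,\mathbb E|h|\le\mathbb E|h|^3\le CN^{-1-\alpha}$ by Hölder's inequality and (P1).

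On $\{|h|>N^{C_1}\}$, the second bound gives $|\mathcal R|\le C|h|^3$. On the complement, use the first bound and apply (P2) for each $\theta$. We obtain
$$
\mathbb E|\mathcal R|\le C\ell^{C_1}N^{-1-\alpha}.
$$
There are at most $N^2$ entries, each with prefactor $O(1/N)$. Integrating over $t\le t_*=N^\sigma$ gives
$$
|\mathbb E\Psi(H_{t_*})-\mathbb E\Psi(H)|\le C\ell^{C_1}N^{\sigma-\alpha}\to0 .\qquad∎
$$

Propositions 6 and 8 prove Theorem 1 for every matrix satisfying (P1)–(P3). By Section 3, this includes all sparse matrices and all stable matrices. ∎
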